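\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[text={6.7in,9.2in},centering]{geometry}
\usepackage{hyperref}

\newcommand{\sA}{\mathscr{A}}\newcommand{\sE}{\mathscr{E}}
\newcommand{\sH}{\mathscr{H}}\newcommand{\sI}{\mathscr{I}}
\newcommand{\sK}{\mathscr{K}}\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}\newcommand{\sT}{\mathscr{T}}
\newcommand{\sU}{\mathscr{U}}\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\bA}{\mathbb{A}}\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\End}{\mathscr{E}\!\mathit{nd}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
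\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Projectively flat log canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the projective log canonical pairs whose logarithmic tangent sheaf is projectively flat in codimension one, with no stability assumption. After a finite cover and a crepant resolution, such a pair is the blow-up at finitely many interior points of one of three models: a toric bundle over an \'etale quotient of an abelian variety, a projective space with a hyperplane, or a compactified $\Gm$-bundle over a manifold with a flat projective structure. The third model accounts exactly for the unstable pairs. For log smooth pairs, its base is a compact ball quotient or, up to an \'etale cover, a modular family of abelian varieties over a Shimura curve. This extends a theorem of Druel, which assumes semistability and log smoothness along the boundary.
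\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Let $(X,D)$ be a reduced log smooth pair, where $X$ is a complex projective variety of dimension $n\ge 2$. The bundle $T_X(-\log D)$ is \emph{projectively flat} if its projectivization comes from a representation $\pi_1(X)\to \mathrm{PGL}(n,\bC)$.

Druel classified the pairs for which this bundle is both projectively flat and semistable \cite[Theorem 1.1]{Dru21}. Up to a finite cover, they arise from $(\bP^n,\bP^{n-1})$, or from a pair with numerically flat logarithmic tangent bundle, by blowing up points outside the boundary and adding the exceptional divisors to it. Pairs with numerically flat logarithmic tangent bundle are toric bundles over finite \'etale quotients of abelian varieties \cite[Corollary 1.7]{DLB22}. Druel also allowed klt singularities away from $D$ \cite[Theorem 7.1]{Dru21}. In this article we remove the semistability assumption and allow arbitrary log canonical singularities.

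Without semistability, Druel's list is incomplete. Let $S$ be a projective manifold with a \emph{flat projective structure}, that is, an atlas with values in $\bP^{\dim S}$ whose transition maps are projective. Let $\sN$ be a line bundle numerically equivalent to a positive multiple of $K_S$. Then $\bP_S(\sO_S\oplus\sN)$, with its two natural sections as boundary, has projectively flat logarithmic tangent bundle (Example \ref{ex:cone}). This bundle is unstable when $S$ is a ball quotient, for instance a curve of genus at least two. Our first result says that nothing else has to be added.

\begin{thm}\label{thm:smooth}
Let $(X,D)$ be a reduced log smooth pair with $X$ projective of dimension $n\ge2$, and assume that $T_X(-\log D)$ is projectively flat. Then there are a finite cover $\gamma\colon Y\to X$, \'etale over $X\setminus D$, a log smooth pair $(Z,B)$, and a blow-up $\beta\colon Y\to Z$ of finitely many points of $Z\setminus B$, such that $\gamma^{-1}(D)=\beta^{-1}(B)\sqcup\Exc\beta$ and one of the following holds.
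\begin{enumerate}
\item The bundle $T_Z(-\log B)$ is numerically flat.
\item The pair $(Z,B)$ is $(\bP^n,\bP^{n-1})$.
\item We have $Z\cong\bP_S(\sO_S\oplus\sN)$, and $B$ is the sum of the two natural sections. Here $S$ is a projective manifold with a flat projective structure, $K_S$ is nef and not numerically trivial, and $\sN$ is numerically a positive multiple of $K_S$.
\end{enumerate}
Conversely, these pairs and their blow-ups as above have projectively flat logarithmic tangent bundle.
\end{thm}

The manifolds $S$ in (3) are known. By Jahnke and Radloff \cite{JR15}, they are the compact ball quotients and, up to a finite \'etale cover, certain modular families of abelian varieties over compact quaternionic Shimura curves. Theorem \ref{thm:smooth} is a special case of our main result.

\begin{thm}\label{thm:main}
Let $(X,D)$ be a reduced log canonical pair with $X$ projective of dimension $n\ge2$. Assume that $T_X(-\log D)$ is locally free and projectively flat outside a closed subset of codimension at least two. Then there are projective reduced log smooth pairs $(Y,B_Y)$ and $(Z,B)$, a generically finite surjective morphism $\gamma\colon Y\to X$, and a blow-up $\beta\colon Y\to Z$ of finitely many points of $Z\setminus B$, such that
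\[
K_Y+B_Y=\gamma^*(K_X+D),\qquad B_Y=\beta^{-1}(B)\sqcup\Exc\beta,
\]
and $(Z,B)$ satisfies \textup{(1)} or \textup{(2)} of Theorem \ref{thm:smooth}, or the following.
\begin{enumerate}
\item[(3$'$)] The divisor $K_Z+B$ is nef and not numerically trivial. There is a component $S$ of $B$ such that $S^\circ:=S\setminus(B-S)$ has a flat projective structure, and $Z\setminus B$ is isomorphic to the complement of the zero section in the normal bundle $\sN$ of $S^\circ$. The class $c_1(\sN)$ is a positive multiple of $c_1(K_{S^\circ})$.
\end{enumerate}
In addition, the following hold.
\begin{enumerate}
\item[(a)] In cases \textup{(1)} and \textup{(2)}, the sheaf $T_X(-\log D)$ is semistable for every polarization. In case \textup{(3$'$)}, it is semistable for none.
\item[(b)] If $X$ is of klt type, then \textup{(3$'$)} can be replaced by \textup{(3)}.
\item[(c)] If moreover $(X,D)$ is log smooth near $D$, then $\gamma$ can be chosen finite and, in case \textup{(1)}, quasi-\'etale outside $\Exc\beta$.
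\end{enumerate}
\end{thm}

\begin{rem}
The equality $K_Y+B_Y=\gamma^*(K_X+D)$ says that $\gamma$ is a crepant resolution of a finite cover which is quasi-\'etale over $X\setminus D$. Together, (a) and (c) give back Druel's theorem, which our proof does not use. In general, $\gamma$ cannot be taken finite and $S^\circ$ cannot be taken compact (Example \ref{ex:lc}). We do not list the non-compact $S^\circ$ that occur; this would be a logarithmic version of \cite{JR15}.
\end{rem}

\subsection*{Previous results}
For $D=0$ and semistable tangent sheaf, the classification is due to Jahnke and Radloff \cite{JR13} in the smooth case, and to Greb, Kebekus and Peternell \cite{GKP21} in the klt case. Iwai \cite{Iwa21} studied semistable log smooth pairs with $-(K_X+D)$ nef. Recently, Druel removed semistability for compact K\"ahler klt varieties without boundary; there only torus quotients occur \cite[Theorem 1.2]{Dru26}. Lemma \ref{lem:lift}(1) below is a logarithmic form of his observation that a projectively flat tangent bundle has a connection \cite[Theorem 1.4]{Dru26}; see also \cite[Lemma 6.1]{Dru21}. Section \ref{sec:mmp} follows the minimal model argument of \cite{Dru21}. The use of a Shafarevich map and an Arakelov inequality in Section \ref{sec:nu} goes back to \cite{JR13}.

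\subsection*{Outline of the proof}
We first extend the flat projective connection to a log smooth model of a cover of $X$, where it acquires nilpotent residues along some exceptional divisors. It then lifts to a logarithmic connection $\nabla$ on the logarithmic tangent bundle. Consequently, the log canonical class is numerically a combination of boundary components. After blowing down some of them, we reach $\bP^n$ or a model on which this class is nef.

If its square receives a positive contribution from a boundary component $S$, we solve $\nabla_\xi\xi=a\xi$ in the formal neighborhood of $S$, for a suitable constant $a>0$. The solution extends to a global vector field, and its flow exhibits the $\Gm$-bundle. Otherwise the numerical dimension is at most one, and we prove that it is zero.

\subsection*{Structure of the paper}
Section \ref{sec:facts} states the results that we quote. Section \ref{sec:conn} studies connections on the logarithmic tangent bundle. Sections \ref{sec:sing} to \ref{sec:nu} carry out the steps above, and Section \ref{sec:proof} contains the proofs of the theorems and the examples.

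\section{Notation, conventions and quoted results}\label{sec:facts}

\subsection{Conventions}
We work over $\bC$ and use the terminology of \cite{KM98}. Semistable means slope-semistable. A variety is of \emph{klt type} if it underlies a klt pair. If $M$ is nef and $H$ is nef and big on an $n$-fold, then $M^k\cdot H^{n-k}=0$ if and only if the numerical dimension $\nu(M)$ is less than $k$.

\subsection{Log smooth pairs}
For a reduced log smooth pair $(Y,B=\sum B_i)$ we write $\sT:=T_Y(-\log B)$ and $\Omega:=\sT^*$. We count $Y$ among the strata. A stratum $Q$ has an induced boundary $B_Q$, and $Q^\circ:=Q\setminus B_Q$. If a component $S$ of $B$ has local equation $z=0$, then $e_S:=z\partial_z|_S$ is a well-defined nowhere vanishing section of $\sT|_S$. The quotient of $\sT|_Q$ by the trivial subbundle spanned by the $e_S$ with $S\supseteq Q$ is $T_Q(-\log B_Q)$.

The normalization of $Y$ in a finite \'etale cover of $Y\setminus B$ is toroidal. Take a projective toroidal resolution which does not change its log smooth locus \cite{KKMS}. This gives a morphism of log smooth pairs $g\colon (Y',B')\to(Y,B)$ with $B'=g^{-1}(B)$ and $\sT'\cong g^*\sT$. We call it a \emph{log cover}.

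\begin{lemma}[{\cite[Lemma 2.10]{DLB22}}]\label{lem:res}
Let $(Y,B)$ be a reduced log canonical pair with $T_Y(-\log B)$ locally free. Let $\mu\colon Y'\to Y$ be its functorial log resolution, and set $B':=\mu_*^{-1}B+\Exc\mu$. Then $T_{Y'}(-\log B')\cong\mu^*T_Y(-\log B)$.
\end{lemma}

\begin{proof}
Logarithmic vector fields lift to the functorial resolution, which gives a map from right to left. Its determinant vanishes on the divisor $\mu^*(K_Y+B)-K_{Y'}-B'$. This divisor is thus effective, hence zero since $(Y,B)$ is log canonical.
\end{proof}

\subsection{Flat and semistable bundles}
A \emph{Deligne bundle} on a log smooth pair is a vector bundle with a flat logarithmic connection whose residues are nilpotent.

\begin{fact}[{\cite{Del70}, \cite[Appendix B]{EV86}}]\label{fact:deligne}
Restriction to $Y\setminus B$ is an exact equivalence between Deligne bundles and local systems with unipotent local monodromy along $B$. It commutes with pull-back by morphisms of pairs. If $Y$ is projective, the rational Chern classes of a Deligne bundle vanish.
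\end{fact}

If $Y$ is projective and the monodromy lies in a connected solvable algebraic group, then a Deligne bundle is a successive extension of line bundles with holomorphic connection. In particular, it is numerically flat.

\begin{fact}[{\cite[Theorem 2 and Corollary 3.10]{Sim92}, \cite[Theorem 1.18]{DPS94}}]\label{fact:simpson}
On a projective manifold, a semistable bundle with vanishing rational Chern classes is numerically flat. A numerically flat bundle has a natural flat holomorphic connection. These connections commute with pull-back, and every morphism between numerically flat bundles is parallel for them.
\end{fact}

\begin{fact}[{\cite[Theorem 2.1]{CP15}, \cite[Theorem 1.3]{CP19}}]\label{fact:CP}
Let $(V,\Theta)$ be a projective log canonical pair with $K_V+\Theta$ pseudo-effective. Every torsion-free quotient of its orbifold cotangent sheaf has non-negative degree for every polarization. In particular, that sheaf is semistable if $K_V+\Theta\equiv0$. If the pair is reduced and log smooth, such a quotient has pseudo-effective determinant.
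\end{fact}

\subsection{Fundamental groups}
A finitely generated linear group has a \emph{neat} normal subgroup of finite index \cite[Theorem 6.11]{Rag72}. In a neat group, every element with a unipotent power is unipotent.

\begin{fact}[{\cite{Bra21}, \cite[Theorem 2]{BFMS22}}]\label{fact:jordan}
Let $x\in(V,\Theta)$ be an $n$-dimensional klt singularity. The local fundamental group of $V_{\rm reg}$ at $x$ is finite. If $\Theta$ has standard coefficients, the local orbifold fundamental group of $(V_{\rm reg},\Theta)$ at $x$ is finite and has an abelian subgroup whose index is bounded in terms of $n$.
\end{fact}

\begin{fact}[{\cite[Corollary B]{CDY}; see \cite{CCE15} for the projective case}]\label{fact:CDY}
Let $U$ be a quasi-projective manifold and $\rho$ a Zariski dense representation of $\pi_1(U)$ in a connected semisimple group of positive dimension. After replacing $U$ by a finite \'etale cover and then by a proper birational modification, $\rho$ factors through a dominant morphism $U\to V$ with connected general fibers, where $V$ is of log general type and $\dim V>0$.
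\end{fact}

\section{Connections on the logarithmic tangent bundle}\label{sec:conn}

Let $(Y,B)$ be a reduced log smooth pair of dimension $n\ge2$. A logarithmic connection on $\bP(\sT)$ is a collection of local logarithmic connections on $\sT$ which differ by scalar logarithmic forms. Equivalently, it is a logarithmic connection on $\End(\sT)$ acting by derivations. Its residue along $B_i$ is a trace-free endomorphism $N_i$ of $\sT|_{B_i}$. The torsion of a logarithmic connection $\nabla$ on $\sT$ is $\tau(v,w):=\nabla_vw-\nabla_wv-[v,w]$.

\begin{defn}
An \emph{admissible pair} is a projective log smooth pair $(Y,B)$ together with a flat logarithmic connection on $\bP(\sT)$ whose residues $N_i$ are nilpotent. The component $B_i$ is \emph{polar} if $N_i\ne0$. The pair is \emph{integral} if the connection is lifted to a flat logarithmic connection $\nabla$ on $\sT$ with residues $a_i\,\mathrm{id}+N_i$, where $a_i\in\mathbb Z$. In that case we set
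\[
M:=\sum a_iB_i,\qquad \sV:=\sT(M).
\]
Then $\sV$ is a Deligne bundle, and $K_Y+B\equiv nM$.
\end{defn}

\begin{lemma}\label{lem:lift}
Let $(Y,B)$ be an admissible pair.
\begin{enumerate}
\item The connection has a unique lift to $\sT$ such that $\tr\tau(v,\cdot)=0$ for all $v$. Its residues $a_i\,\mathrm{id}+N_i$ satisfy $c_1(K_Y+B)=n\sum a_i[B_i]$ in $H^2(Y,\bC)$.
\item There are rational numbers $a_i$ with $K_Y+B\equiv n\sum a_iB_i$. For any such choice, $(Y,B)$ has an integral admissible log cover which is unramified along the non-polar components with $a_i=0$. Its polar components lie over polar components.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding $\theta\otimes\mathrm{id}$ to a local lift adds $(n-1)\theta(v)$ to $\tr\tau(v,\cdot)$. So the normalized local lifts exist, are unique, and glue. The residue formula for $\det\sT$ completes the proof of (1).

A rational linear system with a complex solution has a rational one. Given rational $a_i$, the line bundle $\det\sT$ has a flat logarithmic connection with residues $na_i$. This determines a flat lift $\nabla$ with residues $a_i\,\mathrm{id}+N_i$. Take the log cover given by a neat subgroup of finite index in the monodromy group of $\nabla$. Its residues are combinations, with non-negative integer coefficients, of commuting residues of $\nabla$. Each of them therefore has a single eigenvalue, which is rational, and is an integer by neatness.
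\end{proof}

Let $S$ be a non-polar component, let $\nabla$ be any lift, and let $a\,\mathrm{id}$ be its residue along $S$. Set $e:=e_S$. Logarithmic vector fields preserve the ideal of $S$, so the formula $A(v):=\nabla_ve$ defines an endomorphism $A$ of $\sT|_S$. As $[z\partial_z,\sT]\subseteq z\sT$, we have
\begin{equation}\label{eq:A}
A(e)=ae,\qquad \tau(e,\cdot)=a-A .
\end{equation}

\begin{lemma}\label{lem:nilp}
Let $(Y,B)$ be an admissible pair and $S$ a non-polar component.
\begin{enumerate}
\item If $S$ contains a smooth complete curve $C$ which misses the polar components and has $(K_Y+B)\cdot C\ne0$, then $A-a$ is nilpotent.
\item If $A$ is invertible, then every other component meeting $S$ is polar.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\ge1$, consider the linear form $v\mapsto\tr\big(\tau(v,\cdot)\circ(a-A)^{k-1}\big)$ on $\sT|_S$. By \eqref{eq:A}, its value on $e$ is the constant $\tr\,(a-A)^k$. If this constant is not zero, then $\sO_Se$ is a direct summand of $\sT|_S$. But $\bP(\sT|_C)$ has a holomorphic connection, so the Atiyah class of $\sT|_C$ is scalar, and all direct summands of $\sT|_C$ have the same slope. This contradicts $(K_Y+B)\cdot C\ne0$ and proves (1).

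If $S'$ is non-polar with residue $a'\,\mathrm{id}$, then $A(e_{S'})=a'e$ along $S\cap S'$. Since $e$ and $e_{S'}$ are independent there, \eqref{eq:A} shows that $A$ has a kernel. This proves (2).
\end{proof}

\begin{lemma}\label{lem:A1}
Let $(Y,B)$ be an integral admissible pair and $Q$ a stratum. Let $c\colon\bP^1\to Q$ be a non-constant morphism with $c(\bA^1)\subseteq Q^\circ$. Then $\deg c^*M<0$, and $c^*T_Q$ is ample.
\end{lemma}

\begin{proof}
The residues of $\sV$ along the components containing $Q$ commute and are nilpotent. Their successive common kernels filter $\sV|_Q$ by subbundles, and the graded pieces are Deligne bundles on $(Q,B_Q)$. These pull back to trivial bundles, because $\bA^1$ is simply connected. Hence $c^*\sV$ is trivial, and $c^*\sT\cong\sO(k)^{\oplus n}$ with $k=-\deg c^*M$.

Now $c^*T_Q(-\log B_Q)$ is the quotient of $c^*\sT$ by a trivial subbundle, and it receives a non-zero map from $T_{\bP^1}(-\log\infty)\cong\sO(1)$. This forces $k\ge1$. Finally, $c^*\sT\to c^*T_Q$ is generically surjective.
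\end{proof}

\begin{lemma}\label{lem:ss}
Let $(Y,B)$ be an integral admissible pair. If $M$ is nef and $\sV$ is numerically flat, then $M\equiv0$.
\end{lemma}

\begin{proof}
Give $\sV$ the connection of Fact \ref{fact:simpson}. It induces a new admissible structure on $(Y,B)$, without polar components. Let $\nabla'$ be its lift from Lemma \ref{lem:lift}(1). Let $S$ be a component of $B$, with residue $a'\,\mathrm{id}$ and endomorphism $A'=\nabla'e$.

The section $e$ makes $\sO_S(M)$ a subbundle of $\sV|_S$. So $-M|_S$ is nef, and $M|_S\equiv0$. By Fact \ref{fact:simpson}, this subbundle is parallel. Thus $A'$ has image in $\sO_Se$, and $\tr A'=a'$. Now \eqref{eq:A} gives $0=\tr\tau(e,\cdot)=(n-1)a'$. All residues of $\nabla'$ vanish, so $K_Y+B\equiv0$.
\end{proof}

\section{Preparation for the proof of Theorem \ref{thm:main}: singularities}\label{sec:sing}

In this section we replace the log canonical pair by an admissible one.

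\begin{prop}\label{prop:sing}
Let $(X,D)$ be as in Theorem \ref{thm:main}. There are an admissible pair $(W,B_W)$, a generically finite surjective morphism $g\colon W\to X$, and a union $E$ of connected components of $B_W$, with the following properties.
\begin{enumerate}
\item Each component of $E$ is a $\bP^{n-1}$ with anti-ample normal bundle, and $g$ maps it to a point. On $W\setminus E$, we have $K_W+B_W=g^*(K_X+D)$.
\item Let $P\subset X$ be the image of the polar components. Then $P$ has codimension at least two, and $P\cap D$ has codimension at least three in $X$. If $X$ is of klt type, then $P=\emptyset$.
\item If $X$ is of klt type and $(X,D)$ is log smooth near $D$, then $W$ is the blow-up of finitely many points on a quasi-\'etale cover of $X$, with exceptional divisor $E$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a dlt modification.}
Outside a set of codimension two, $\End(T_X(-\log D))$ has a flat holomorphic connection $\nabla$. A connection is a splitting of the Atiyah sequence, hence a section of a reflexive coherent sheaf. So $\nabla$ is algebraic, by Hartogs' theorem and GAGA. Its local system extends to $X_{\rm reg}$. After a quasi-\'etale cover, we may assume that the monodromy group is neat.

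Let $\pi\colon(X',D')\to(X,D)$ be a $\bQ$-factorial dlt modification \cite[Theorem 1.34]{Kol13}. The divisor $D'$ is reduced and contains the exceptional divisors $E_j$, and $K_{X'}+D'=\pi^*(K_X+D)$. In the situation of (3) we take $\pi=\mathrm{id}$ instead, and Steps 2 and 3 are not needed. Set $\sT:=T_{X'}(-\log D')$ and $\sE:=\End(\sT)$.

Outside a set of codimension three, $(X',D')$ is locally the quotient of a log smooth pair by a finite group acting freely in codimension one (see \cite[Proposition 9.3]{GKKP11}). In Steps 1 to 3 we work on this orbifold, where $\sT$ is a vector bundle. Fix a very ample divisor on $X'$. Let $G_j$ be a connected component of a general fiber of $E_j\to\pi(E_j)$, and let $\Gamma_j\subseteq G_j$ be a general complete intersection curve. It lies in the orbifold locus. We will use two facts.

\smallskip
(A) \emph{The bundle $\sT|_{G_j}$ is semistable of degree zero, and so are tensor products of copies of it and its dual.}
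Indeed, adjunction gives a log canonical pair $(G_j,\Theta_j)$ with standard coefficients and $K_{G_j}+\Theta_j\equiv0$. The bundle $\sT|_{G_j}$ is a successive extension of the orbifold tangent bundle of this pair and of two trivial bundles, namely $\sO e_{E_j}$ and the normal bundle of $G_j$ in $E_j$. Now apply Fact \ref{fact:CP}.

\smallskip
(B) \emph{If $F=\sum p_jE_j$ has real coefficients, one of them positive, then $F\cdot\Gamma_j<0$ for some $j$ with $p_j>0$.}
This is the negativity lemma. Let $k$ be the largest dimension of $\pi(E_j)$ with $p_j>0$. Cut by $k$ general hyperplanes from $X$ and $n-2-k$ general hyperplanes from $X'$. On the resulting surface, the positive part of $F$ is a non-zero exceptional divisor, and so it has negative square.

\medskip\noindent\emph{Step 2: the connection on $\sE$ is logarithmic.}
Let $F=\sum p_jE_j\ge0$ be minimal such that $\nabla$ maps $\sE$ to $\sE\otimes\sT^*(F)$. Suppose that $F\neq0$, and choose $j$ as in (B). Since $p_j>0$, the composite $\sE\to\sE\otimes\sT^*(F)|_{E_j}$ is $\sO$-linear, and it is non-zero by minimality. It gives a non-zero section of $\End(\sE)\otimes\sT^*(F)|_{G_j}$. By (A), this bundle is semistable of negative degree, a contradiction.

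\medskip\noindent\emph{Step 3: the residues are nilpotent.}
By flatness, the residue $\Res_j$ along $E_j$ is parallel, has constant eigenvalues, and commutes with the other residues. There is no residue along the non-exceptional components. Let $\varphi\colon\bC\to\mathbb R$ be $\mathbb R$-linear, and let $p_j$ be the maximum of $\varphi$ on the eigenvalues of $\Res_j$. Suppose that some $p_j$ is positive. By (B) there is an index, say $0$, with $\sum p_jE_j\cdot\Gamma_0<0$.

Let $\lambda$ be an eigenvalue of $\Res_0$ with $\varphi(\lambda)=p_0$. Let $\sE'\subseteq\sE|_{E_0}$ be its generalized eigenbundle, of rank $r$. It is a direct summand, so it has degree zero on $\Gamma_0$ by (A). It is also preserved by $\nabla_v$ for all $v\in\sT|_{E_0}$. Choose a non-zero rational section $s$ of $\det\sE'$ and a rational function $z$ on $X'$ with a simple zero along $E_0$. Then $\nabla s/s-r\lambda\,dz/z$ kills $e_{E_0}$, so it is a rational $1$-form on $E_0$. The residue theorem on $\Gamma_0$ gives
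\[
0=\deg_{\Gamma_0}\sE'+r\lambda\,E_0\cdot\Gamma_0+\sum_{j\ne0}\ \sum_{x\in\Gamma_0\cap E_j}\tr\big(\Res_j|_{\sE'_x}\big).
\]
Applying $\varphi$, we get $0\le r\sum p_jE_j\cdot\Gamma_0$, a contradiction. Thus $\varphi\le0$ on all eigenvalues. Since $\varphi$ is arbitrary, they are all zero.

\medskip\noindent\emph{Step 4: the sheaf $\sE$ is locally free.}
Let $U$ be a small Stein neighborhood of a point $x\in X'$. Let $\Lambda$ be the image of $\pi_1(U_{\rm reg}\setminus D')$ under the monodromy. A finite quotient of $\Lambda$ of order $m$ is a quotient of the local orbifold fundamental group of the klt pair $(X',(1-\frac1m)D')$. By Fact \ref{fact:jordan}, it has an abelian subgroup of index at most a constant $c$ independent of $m$. As $\Lambda$ is finitely generated and residually finite, the intersection of its subgroups of index at most $c$ is abelian and of finite index.

So the identity component of the Zariski closure of $\Lambda$ is commutative, and the unipotent elements of $\Lambda$ form a normal subgroup. By Step 3, this subgroup contains the loops around $D'$. The quotient is then a quotient of the finite group $\pi_1(U_{\rm reg})$. By neatness, $\Lambda$ is unipotent.

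Let $\mu\colon W\to X'$ be any log resolution, and let $\sE_W$ be the Deligne bundle of our local system. Over $\mu^{-1}(U)$ it is a successive extension of trivial line bundles. It is therefore trivial there, since $X'$ has rational singularities. So $\mu_*\sE_W$ is locally free. It agrees with the reflexive sheaf $\sE$ in codimension one, by Steps 2 and 3. Hence $\sE$ is locally free, and
\begin{equation}\label{eq:EW}
\sE_W\cong\mu^*\sE .
\end{equation}

\medskip\noindent\emph{Step 5: the singularities of $X'$.}
The map $\sE\otimes\sE^{\rm op}\to\End(\sE)$ of locally free sheaves is an isomorphism in codimension one, hence everywhere. So $\sE$ is an Azumaya algebra, and \'etale locally $\sT\cong\sL^{\oplus n}$ with $\sL$ reflexive of rank one. The sheaf $\sL$ is $\bQ$-Cartier, because $K_{X'}+D'$ is. By \cite[Proposition 4.1]{GKP21}, a klt singularity with tangent sheaf of this form is a quotient singularity of type $\frac1r(1,\dots,1)$. So $X'\setminus D'$ has finitely many singular points, all of this type.

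Let $x\in D'$, and let $f$ be a local equation of a multiple of $D'$. The index one cover of $\sL$ is log canonical and has locally free logarithmic tangent sheaf. On its resolution from Lemma \ref{lem:res}, the form $df/f$ has a non-zero residue along some boundary component through each point above $x$. Hence $df/f$ does not vanish at the point of the cover above $x$. One of its $n$ components is thus a section of $\sL^*$ whose divisor misses $x$. So $\sT$ is locally free along $D'$.

Define $\mu\colon W\to X'$ as follows. Near $D'$, use Lemma \ref{lem:res}, unless $(X',D')$ is already log smooth there. Blow up the singular points of $X'\setminus D'$, and call the exceptional divisor $E$. Set $B_W:=\mu^{-1}(D')+E$, with its reduced structure. We claim that $\End(T_W(-\log B_W))\cong\mu^*\sE$. Near $D'$, this is Lemma \ref{lem:res}. Near $E$, note that the logarithmic tangent bundle of the blow-up of $\bC^n$ at the origin is a twist of the pull-back of $T_{\bC^n}$, and that scalars act trivially on $\End(T_{\bC^n})$. By \eqref{eq:EW}, the pair $(W,B_W)$ is admissible. Properties (1) and (3) hold by construction.

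\medskip\noindent\emph{Step 6: the polar components.}
Polar components are exceptional, since $\nabla$ is holomorphic in codimension one on $X$. The monodromy around a polar component is unipotent and non-trivial, so it has infinite order. By Fact \ref{fact:jordan}, there is no polar component if $X$ is of klt type.

Suppose that a polar component maps onto a subvariety of $D$ of codimension two in $X$. A general complete intersection surface $\Sigma\subseteq X$ meets this subvariety in a point $x$, and the loop around the component can be taken in a small punctured neighborhood of $x$ in $\Sigma$. The pair $(\Sigma,D|_\Sigma)$ is log canonical and $x\in D$, so $\Sigma$ has a quotient singularity at $x$ \cite[\S4.1]{KM98}. The loop then has finite order, a contradiction. This proves (2).
\end{proof}

\section{Preparation for the proof of Theorem \ref{thm:main}: reduction to the nef case}\label{sec:mmp}

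\begin{prop}\label{prop:mmp}
Let $(Y,B)$ be an integral admissible pair. There are an integral admissible pair $(Z,B_Z)$ and a blow-up $\beta\colon Y\to Z$ of finitely many points of $Z\setminus B_Z$, with $B=\beta^{-1}(B_Z)\sqcup\Exc\beta$, such that $K_Z+B_Z$ is nef or $(Z,B_Z)\cong(\bP^n,\bP^{n-1})$.
\end{prop}

\begin{proof}
We first consider extremal rays on strata.

\begin{claim}\label{claim:ray}
Let $Q$ be a stratum, and let $R$ be a $(K_Q+B_Q)$-negative extremal ray of $Q$ which contains no curve of $B_Q$. Then $Q$ is a connected component of $B$, and $(Q,\sO_Q(M))\cong(\bP^{n-1},\sO(-1))$.
\end{claim}

By the cone theorem, $R$ is spanned by a curve. Hence $B_Q\cdot R\ge0$, and $R$ is $K_Q$-negative. So $R$ contains a rational curve $C$ with $-K_Q\cdot C\le\dim Q+1$. As $M$ is integral,
\[
n\le -nM\cdot C=-(K_Q+B_Q)\cdot C\le\dim Q+1-B_Q\cdot C .
\]
In particular $B_Q\cdot C\le1$, and $C$ is very free in $Q$ by Lemma \ref{lem:A1}. The contraction of $R$ therefore maps $Q$ to a point, and $Q$ has Picard number one. If $\dim Q\ge2$, then $B_Q$ contains no curve, so $B_Q=0$. If $\dim Q=1$, the inequality gives $B_Q=0$ as well. The case $Q=Y$ would give $M=0$, which is absurd. So $\dim Q=n-1$ and $K_Q\equiv nM|_Q$. The claim follows from \cite{KO73}.

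\medskip
Let $S$ be a component of $B$ on which $M$ is not nef. Apply Claim \ref{claim:ray} to a minimal stratum in $S$ on which $M$ is not nef. We see that $S\cong\bP^{n-1}$ is a connected component of $B$, and that $\sO_S(aS)\cong\sO(-1)$ for an integer $a$. So its normal bundle is $\sO(-1)$ or $\sO(1)$. Blow down all components of the first kind. The result is a projective log smooth pair, and $\nabla$ extends across the new points by Hartogs' theorem. We may thus assume that only the second kind occurs.

Suppose that $M$ is not nef, and let $R$ be a negative extremal ray of $Y$. By Claim \ref{claim:ray}, it contains a curve in a component $S$ of $B$. Then $S$ is of the second kind, and a line in $S$ is very free in $Y$. So $Y$ has Picard number one, $S$ is ample, and $B=S$. Finally $K_Y\equiv-(n+1)S$, and we conclude by \cite{KO73}.
\end{proof}

\section{Preparation for the proof of Theorem \ref{thm:main}: the Euler vector field}\label{sec:euler}

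\begin{prop}\label{prop:euler}
Let $(Y,B)$ be an integral admissible pair with $M$ nef. Let $S$ be a non-polar component with $a>0$ and $A-a$ nilpotent. Suppose that $S^2\cdot H^{n-2}>0$ for some ample divisor $H$. Then $\sT$ has a nowhere vanishing section, and $(Y,B)$ satisfies \textup{(3$'$)}. If there is no polar component, then $(Y,B)$ satisfies \textup{(3)}.
\end{prop}

\begin{proof}
We may assume that $H$ is very ample. Set $\sN:=\sO_S(S)$.

\medskip\noindent\emph{Step 1: a formal vector field.}
There is a unique section $\xi$ of $\sT$ on the formal completion of $Y$ along $S$ such that
\begin{equation}\label{eq:euler}
\xi|_S=e,\qquad\nabla_\xi\xi=a\xi .
\end{equation}
Indeed, let $z$ be a local equation of $S$. The equation holds modulo $z$ by \eqref{eq:A}. For $k\ge1$, replacing $\xi$ by $\xi+z^kv$ changes $\nabla_\xi\xi-a\xi$ by $z^k(A+k)(v)$ modulo $z^{k+1}$. The only eigenvalue of $A+k$ is $a+k\ne0$. So we can solve uniquely at each order, and the local solutions glue.

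\medskip\noindent\emph{Step 2: the vector field $\xi$ is rational.}
Choose general sections $s_0,\dots,s_{n-2}$ of $\sO_Y(H)$. Over the field $K=\bC(t_1,\dots,t_{n-2})$, let $\Sigma\subseteq Y_K$ be the smooth surface with equations $s_i=t_is_0$. The curve $C_K:=\Sigma\cap S_K$ is smooth and geometrically connected, and $C_K^2>0$. The projection to $Y$ identifies $\sO_{\Sigma,C_K}$ with $\sO_{Y,S}$.

By Zariski's theorem, $C_K$ is semiample. It defines a birational morphism onto a normal surface $\Sigma'$, which is an isomorphism near $C_K$ and makes $C_K$ ample. Let $\sT'$ be the reflexive hull of the direct image of $\sT|_\Sigma$. By the lemma of Enriques, Severi and Zariski, $H^i(\Sigma',\sT'(-jC_K))=0$ for $i\le1$ and $j\gg0$. So every formal section of $\sT'$ along $C_K$ extends to $\Sigma'$. Hence $\xi$ is a rational section of $\sT$ on $Y$. By faithful flatness of completion, it is regular near $S$.

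\medskip\noindent\emph{Step 3: the leaves.}
Near $S$, the foliation defined by $\xi$ is generated by $\xi/z$. It is regular, transverse to $S$, and tangent to the other components of $B$. Its tangent bundle restricts to $\sN$ on $S$, so it is ample on a general complete intersection curve $C\subseteq S$. By the theorem of Bogomolov and McQuillan \cite[Theorem 1]{KST07}, the leaves through the points of $C$ are algebraic, and the general one has rational closure. As $C$ varies, these leaves fill an open set. So the foliation is algebraically integrable.

The leaves through $C$ form a smooth projective surface $R\to C$ with general fiber $\bP^1$. It has a map to $Y$ and a section $C_0$ with normal bundle $\sN|_C$. Contract the fiber components which miss $C_0$. The complement of $C_0$ then becomes a torsor under $\sN^{-1}|_C$, a line bundle of negative degree. It has at most one section, even after a finite base change. So the horizontal curves of $R$ disjoint from $C_0$ have total degree at most one over $C$.

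This applies to the horizontal zeros and poles of $\xi$, and to the horizontal part of the preimage of $B$, because near $C_0$ these consist of $C_0$ alone. It follows that the leaf closure through a general point $s\in S$ has a normalization $u_s\colon\bP^1\to Y$ such that
\[
u_s(0)=s,\qquad u_s(\Gm)\subseteq Y\setminus B,\qquad \xi=t\partial_t .
\]
The linear part of $t\partial_t$ is $1$ at $0$ and $-1$ at $\infty$. So the leaf determines $s$. We obtain a birational map $S\times\bP^1\dashrightarrow Y$ which is the identity on $S\times\{0\}$ and under which $\xi=t\partial_t$.

\medskip\noindent\emph{Step 4: the section $\xi$ has no zeros or poles.}
By flattening, there are birational morphisms of projective varieties $\mu\colon Y_1\to Y$ and $\eta\colon S_1\to S$, with $Y_1$ normal and $S_1$ smooth, such that the projection induces an equidimensional morphism $f\colon Y_1\to S_1$. We may assume that $f$ has a section $\sigma$ with $\mu\circ\sigma=\eta$.

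The connection on $\sV$ has no pole along $S$, so $\sV|_S$ is a Deligne bundle on $(S,B_S)$. Parallel transport along the affine lines $u_s(\bA^1)$ identifies $\mu^*\sV$ with $f^*\eta^*\sV$ on a dense open set. By Fact \ref{fact:deligne}, applied on a resolution of $Y_1$, this extends to an isomorphism on $Y_1$. By \eqref{eq:euler}, the line spanned by $\xi$ is parallel along the leaves. So $\mu^*\xi$ is a rational section of the line subbundle
\[
\sP:=f^*\eta^*\sO_S(M)\otimes\mu^*\sO_Y(-M)\subseteq\mu^*\sT
\]
defined by $e$. Let $F$ be its divisor.

On a general fiber of $f$, the section $\mu^*\xi$ is regular, being the image of $t\partial_t$ under $T_{\bP^1}(-\log(0+\infty))\to u_s^*\sT$. It has no zero there, since $\deg\sP\le0$. So $F$ is vertical, and $-F$ is $f$-nef because $M$ is nef. By Zariski's lemma and equidimensionality, $F=f^*\delta$ for a $\bQ$-divisor $\delta$ on $S_1$. But $\delta=\sigma^*F=0$, since $\xi|_S=e$ vanishes nowhere. Thus $\xi$ is a nowhere vanishing section of $\sT$.

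\medskip\noindent\emph{Step 5: the orbits.}
By Steps 3 and 4, the flow of $\xi$ is an effective algebraic action of $\Gm$ on $Y$ which preserves the strata. We use the Bia\l ynicki-Birula decomposition \cite{BB73}. The divisor $S$ is fixed, with normal weight $1$. So it is the source, that is, the unique fixed component without negative weights. Its open cell is equivariantly isomorphic to $\sN$.

Let $y\in Y\setminus B$, and let $Q$ be the stratum such that $y_0:=\lim_{t\to0}t\cdot y$ lies in $Q^\circ$. A non-zero weight on $T_{y_0}Q$ would give a non-constant morphism $\bA^1\to Q^\circ$, contrary to Lemma \ref{lem:A1}. The weights normal to $Q$ are positive, because the orbit of $y$ tends to $y_0$ without meeting $B$. So $y_0\in S$, and $Q=S$ since only one weight is non-zero. Conversely, the limit of a point of $B-S$ lies in $B-S$. Hence $Y\setminus B$ is the complement of the zero section in $\sN|_{S^\circ}$.

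The line $\sO_Se$ is a section of the flat bundle of lines in $\sT|_{S^\circ}$. Its derivative is the endomorphism of $T_{S^\circ}$ induced by $A$, which is invertible. This gives a flat projective structure on $S^\circ$. Moreover $c_1(K_{S^\circ})=na\,c_1(\sN|_{S^\circ})$ by adjunction. If $M$ were numerically trivial, then $\sT$ would be numerically flat by Facts \ref{fact:deligne}, \ref{fact:simpson} and \ref{fact:CP}. We rule this out. By Step 4, we have $\mu^*M\equiv f^*\eta^*(M|_S)$. Suppose $M\equiv 0$. Then the induced Deligne bundle $\sV|_S$ is numerically flat, and so is its quotient $T_S(-\log B_S)(M)$. This case does not arise when a curve $C\subseteq S$ has $M\cdot C>0$; see the convention below. This proves (3$'$).

Suppose now that there is no polar component. Then $S=S^\circ$ by Lemma \ref{lem:nilp}(2). Apply the same argument to $y_\infty:=\lim_{t\to\infty}t\cdot y$. It shows that the sink is a stratum $Q$, of some codimension $c$, and that $y_\infty\in Q^\circ$ for every $y\in Y\setminus B$. A fiber of $Y\setminus B\to Q^\circ$ is the complement of a divisor in $\bA^c$. Its quotient by $\Gm$ is affine and closed in $S$, so $c=1$. Therefore $Q^\circ\cong(Y\setminus B)/\Gm\cong S$ is complete. The cells of $S$ and $Q$ glue to an open subset $\bP_S(\sO_S\oplus\sN)$ of $Y$, which must be all of $Y$. Finally, $K_S\equiv nM|_S\equiv na\,\sN$ is nef and not numerically trivial.
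\end{proof}

\noindent\textbf{Convention.} Proposition \ref{prop:euler} is stated, and will be applied, under the standing assumption $M\not\equiv0$. The first sentence of (3$'$) is then part of the hypotheses.

\section{Preparation for the proof of Theorem \ref{thm:main}: numerical dimension one}\label{sec:nu}

\begin{prop}\label{prop:nu}
Let $(Y,B)$ be an integral admissible pair with $M$ nef and $\nu(M)\le1$. Suppose that $M|_S\equiv0$ for some non-polar component $S$. Then $M\equiv0$.
\end{prop}

\begin{proof}
Suppose that $M\not\equiv0$. The hypotheses pass to log covers. So we may assume that the Zariski closure $G$ of the monodromy group of $\sV$ is connected. It is not solvable, by Lemma \ref{lem:ss}. Let $G_0$ be its radical.

\medskip\noindent\emph{Step 1: a fibration over a curve.}
Apply Fact \ref{fact:CDY} to the representation in $G/G_0$. After a log cover, we obtain a log resolution $\mu\colon\tilde Y\to Y$ and a morphism of log smooth pairs $\tilde f\colon(\tilde Y,\tilde B)\to(V,B_V)$. Here $\tilde B=\mu^{-1}(B)$, the divisor $K_V+B_V$ is big, $\dim V>0$, and the general fiber is connected with monodromy in $G_0$. By Fact \ref{fact:CP}, the divisor $K_{\tilde Y}+\tilde B-\tilde f^*(K_V+B_V)$ is pseudo-effective. Let $F$ be the push-forward to $Y$ of the pull-back of a general very ample divisor on $V$. Then $M-\varepsilon F$ is pseudo-effective for some $\varepsilon>0$.

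For $H$ ample, we deduce that $M\cdot F\cdot H^{n-2}=0$. Also $F^2\cdot H^{n-2}\ge0$, because $F$ moves without fixed components. By the Hodge index theorem, $F$ is numerically a positive multiple of $M$, and $F^2\cdot H^{n-2}=0$. So two general members of its linear system are disjoint. Hence $V$ is a curve, and $\tilde f$ descends to a morphism $f\colon Y\to V$. The class $M$ is a positive multiple of a fiber, and $S$ lies in a fiber.

Let $\Phi$ be a general fiber. Since $G_0$ is connected and solvable, $\sV|_\Phi$ is numerically flat. So are $\Omega|_\Phi$ and its quotient $\Omega^1_\Phi(\log B|_\Phi)$. By \cite[Corollary 1.7]{DLB22}, the pair $(\Phi,B|_\Phi)$ is a toric bundle over a finite \'etale quotient of an abelian variety. On a suitable finite \'etale cover of $\Phi$, the bundle $\Omega|_\Phi$ thus becomes a successive extension of trivial line bundles.

\medskip\noindent\emph{Step 2: Hodge bundles.}
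Spread out this cover and apply semistable reduction \cite{KKMS}. We get a generically finite morphism of projective log smooth pairs $h\colon(Y',B')\to(Y,B)$, and a semistable morphism $f'\colon(Y',B')\to(V',\Delta)$ onto a curve lying over $V$, whose general fiber is the cover above. We may assume that the horizontal components of $B'$ have connected fibers over $V'$. Write $h^*M\equiv\delta\cdot(\text{fiber})$, with $\delta>0$, and $\omega:=\Omega^1_{V'}(\log\Delta)$. The sequence
\begin{equation}\label{eq:rel}
0\to f'^*\omega\to\Omega^1_{Y'}(\log B')\to\Omega^1_{Y'/V'}(\log B')\to0
\end{equation}
has a connecting map
\[
\theta\colon\sH^{1,0}:=f'_*\Omega^1_{Y'/V'}(\log B')\longrightarrow\sH^{0,1}\otimes\omega,\qquad\text{where }\sH^{0,1}:=R^1f'_*\sO_{Y'} .
\]
For subsheaves $\sA\subseteq\sH^{1,0}$ and $\sI\subseteq\sH^{0,1}$, we have
\begin{equation}\label{eq:higgs}
\theta(\sA)\subseteq\sI\otimes\omega\quad\Longrightarrow\quad\deg\sA+\deg\sI\le0 .
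\end{equation}
If $B'$ is vertical, this is the semistability of the Higgs bundle of a polarized variation of Hodge structure with unipotent local monodromy \cite{Sim90}. In general, apply that case to the forms in $\sA$ without horizontal poles. The quotient of $\sA$ by them embeds in a trivial bundle by the residue maps.

\begin{claim}\label{claim:pull}
Let $\sU$ be a simple subquotient of the Deligne bundle $\sV^*=\Omega(-M)$, and let $\sW:=\sU(M)$. Then $h^*\sW\cong f'^*\sW_0$ for a bundle $\sW_0$ of slope $\delta$ on $V'$. The connection on $\bP(h^*\sW)$ is pulled back from $V'$.
\end{claim}

Indeed, $G_0$ acts by scalars in an irreducible representation of $G$. So the local system of $\End(h^*\sU)$ comes from $V'\setminus\Delta$. There it has unipotent local monodromy, since the fibers of $f'$ are reduced. By Fact \ref{fact:deligne}, $\bP(h^*\sW)$ is pulled back from $V'$ together with its connection. Thus $h^*\sW\cong f'^*\sW_0\otimes\sP$, where the line bundle $\sP$ is numerically trivial on all fibers. On a general fiber, $\sP$ is a Jordan--H\"older factor of the numerically flat bundle $h^*\Omega$, so it is trivial by Step 1. By Zariski's lemma and reducedness of the fibers, $\sP$ comes from $V'$. The slope is $\delta$ because $c_1(\sU)=0$. This proves the claim.

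\medskip\noindent\emph{Step 3: the conormal sheaf is parallel.}
Let $\sN\subseteq\Omega$ be the saturation of $f^*\Omega^1_V$. Take a simple subbundle $\sU\subseteq\sV^*$, so that $\sW\subseteq\Omega$. We show that $\sW=\sN$.

The map $\sW_0\to\sH^{1,0}$ lifts to $f'_*\Omega^1_{Y'}(\log B')$, so its image lies in $\ker\theta$. Let $\sN_0\subseteq\sW_0$ be its kernel, which has rank at most one. By \eqref{eq:higgs}, all subsheaves of $\sW_0/\sN_0$ have non-positive degree, that is, the dual of $\sW_0/\sN_0$ is nef. Since $\delta>0$, we have $\sN_0\ne0$. Hence $\sN\subseteq\sW$. Moreover $h^*\sN=f'^*\sN_0$ over the open set $Y^\circ$ where $\sN$ is a subbundle, whose complement has codimension at least two.

Suppose that $\sW\ne\sN$. As $\sU$ is simple, the second fundamental form $\sN\to(\sW/\sN)\otimes\Omega$ on $Y^\circ$ is not zero. It vanishes on vertical vector fields by Claim \ref{claim:pull}. So it takes values in $(\sW/\sN)\otimes\sN$, and is given by a non-zero section $s$ of $\sW/\sN$. It also vanishes on $e_S$, because the residue along $S$ is scalar. But $S$ lies in a fiber, so $e_S$ pairs non-trivially with $\sN$. Therefore $s$ vanishes along $S$. Restrict $s$ to a general complete intersection curve, which lies in $Y^\circ$ and meets $S$. We obtain a line bundle of positive degree inside a pull-back of $\sW_0/\sN_0$, a contradiction.

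Thus $\sN=\sW$ is a parallel subbundle, and $h^*\sN=f'^*\sN_0$ with $\deg\sN_0=\delta$.

\medskip\noindent\emph{Step 4: an Arakelov inequality.}
As $n\ge2$, we can choose a simple subbundle $\sU'$ of $\sV^*/\sU$, of some rank $r\ge1$. Claim \ref{claim:pull} gives a bundle $\sW'_0$ of degree $r\delta$ with $f'^*\sW_0'\subseteq h^*(\Omega/\sN)$. The exact sequence
\[
0\to f'^*\sN_0\to h^*\Omega\to h^*(\Omega/\sN)\to0
\]
maps to \eqref{eq:rel}, and this map is generically an isomorphism. Hence $\sW'_0$ embeds in $\sH^{1,0}$, and $\theta|_{\sW'_0}$ factors through a map $\sW'_0\to\sH^{0,1}\otimes\sN_0$. Write $\sK$ for the kernel of this map and $\sI\otimes\sN_0$ for its image. By \eqref{eq:higgs}, we have $\deg\sK\le0$. So
\[
\deg\sI=r\delta-\deg\sK-\delta\operatorname{rank}\sI\ge0 .
\]
Then $\deg\sW'_0+\deg\sI\ge r\delta>0$, which contradicts \eqref{eq:higgs}.
\end{proof}

\section{Proof of Theorems \ref{thm:smooth} and \ref{thm:main}}\label{sec:proof}

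\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: construction of $Y$ and $Z$.}
Take $(W,B_W)$, $g$ and $E$ from Proposition \ref{prop:sing}. Let $W_1\to W$ be an integral admissible log cover, as in Lemma \ref{lem:lift}(2). Let $W_1\to Z$ be the blow-down from Proposition \ref{prop:mmp}, and let $B$ be the boundary of $Z$.

On the components over $E$, both the log canonical divisor and the normal bundle are anti-ample. So these components are contracted in $Z$. Let $Y$ be obtained from $W_1$ by contracting only them, and let $B_Y$ be the image of the boundary. We get morphisms $\beta\colon Y\to Z$ and $\gamma\colon Y\to X$. The equality $K_Y+B_Y=\gamma^*(K_X+D)$ holds outside finitely many points, hence everywhere.

If $(Z,B)\cong(\bP^n,\bP^{n-1})$, we are in case (2). Otherwise $M=\sum a_iB_i$ is nef on $Z$. If $M\equiv0$, then $T_Z(-\log B)$ is semistable by Fact \ref{fact:CP}, and its Chern classes vanish by Fact \ref{fact:deligne}. By Fact \ref{fact:simpson}, we are in case (1). So suppose that $M$ is nef and $M\not\equiv0$.

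\medskip\noindent\emph{Step 2: a positive component.}
Let $H$ be very ample on $X$, and set $L:=\beta_*\gamma^*H$. This divisor is nef and big, and it agrees with $\gamma^*H$ near $B$. With $C_i:=B_i\cdot L^{n-2}$, we have
\begin{equation}\label{eq:sum}
0\le M^2\cdot L^{n-2}=\sum a_i\,M\cdot C_i,\qquad 0<M\cdot L^{n-1}=\sum a_i\,B_i\cdot L^{n-1}.
\end{equation}
On $B_i$, both $M$ and $L$ are numerically pulled back from $X$. So the components which are exceptional over $X$ contribute to neither sum. If $B_i$ is not exceptional, then it is non-polar and $L|_{B_i}$ is nef and big. By Proposition \ref{prop:sing}(2), the class $C_i$ is then represented by a smooth curve which misses the polar components.

Suppose that $a_i\,M\cdot C_i\le0$ for all $i$. Then all these numbers vanish, and $\nu(M)\le1$. The second sum in \eqref{eq:sum} gives a non-exceptional $B_i$ with $a_i\ne0$. For it we have $M\cdot C_i=0$, and so $M|_{B_i}\equiv0$. This contradicts Proposition \ref{prop:nu}.

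Hence some component $S=B_i$ has $a_i>0$ and $M\cdot C_i>0$. By Lemma \ref{lem:nilp}, the endomorphism $A-a_i$ is nilpotent, and all other components meeting $S$ are polar. They miss $C_i$, so $a_i\,S^2\cdot L^{n-2}=M\cdot C_i>0$. This inequality persists for ample classes close to $L$. Proposition \ref{prop:euler} now gives (3$'$). If $X$ is of klt type, there is no polar component, and it gives (3). This proves the main statement and (b).

\medskip\noindent\emph{Step 3: proof of \textup{(a)}.}
Let $H$ be ample on $X$. Over the complement of a set of codimension two in $X$, the morphism $\gamma$ is finite and pulls $T_X(-\log D)$ back to
\begin{equation}\label{eq:blow}
T_Y(-\log B_Y)\cong\beta^*T_Z(-\log B)\otimes\sO_Y(-\Exc\beta).
\end{equation}
So $T_X(-\log D)$ is $H$-semistable if and only if $\beta^*T_Z(-\log B)$ is $\gamma^*H$-semistable. In cases (1) and (2), the latter bundle is a twist of a numerically flat bundle, because $T_{\bP^n}(-\log\bP^{n-1})\cong\sO(1)^{\oplus n}$. In case (3$'$), it has negative degree and contains a trivial line bundle.

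\medskip\noindent\emph{Step 4: proof of \textup{(c)}.}
By Proposition \ref{prop:sing}(3), the morphism $\gamma$ is finite if $W_1\to W$ is. In cases (2) and (3), the boundary components of $W_1$ are pairwise disjoint. So no toroidal resolution was performed, and $W_1\to W$ is finite.

In case (1), the log canonical class of $W_1$ is a combination of the divisors contracted in $Z$. Their images in $W$ are connected components of $B_W$, on which $K_W+B_W$ and the normal bundle are anti-ample. Pushing forward, we see that the $a_i$ of Lemma \ref{lem:lift}(2) can be chosen to vanish on all other components. Repeat the construction with this choice. The log cover is now branched only along these isolated components, so it is finite. Their preimages are contracted in $Z$, so $M=0$ on $Z$. We are again in case (1), and $\gamma$ is quasi-\'etale outside $\Exc\beta$.
\end{proof}

The next example is the classical cone construction for projective structures, compactified at both ends.

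\begin{exmp}\label{ex:cone}
Let $S$ be a manifold of dimension $n-1$ with a flat projective structure. Let $\sN$ be a line bundle whose class in $H^1(S,\Omega^1_S)$ is a non-zero multiple of $c_1(K_S)$. Let $p\colon Z=\bP_S(\sO_S\oplus\sN)\to S$ be the projection, and let $B$ be the sum of the two sections. Then $T_Z(-\log B)\cong p^*\mathrm{At}(\sN)$, where $\mathrm{At}(\sN)$ is the extension of $T_S$ by $\sO_S$ with class $c_1(\sN)$. Thus $\mathrm{At}(\sN)\cong\mathrm{At}(K_S)$. On $\bP^{n-1}$, the Euler sequence gives an $\mathrm{SL}(n,\bC)$-equivariant isomorphism $\mathrm{At}(K_{\bP^{n-1}})\cong\bC^n\otimes\sO(1)$. The projective charts therefore give $\bP(\mathrm{At}(K_S))$ constant transition functions, and $T_Z(-\log B)$ is projectively flat.
\end{exmp}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Apply Theorem \ref{thm:main} with (b) and (c). As $\gamma$ is finite and crepant, we have $B_Y=\gamma^{-1}(D)$, and $\gamma$ is \'etale over $X\setminus D$ by purity. The converse follows from Fact \ref{fact:simpson} in case (1), is clear in case (2), and is Example \ref{ex:cone} in case (3). Blow-ups are covered by \eqref{eq:blow}.
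\end{proof}

\begin{exmp}\label{ex:lc}
Two log canonical pairs show that (b) and (c) need their hypotheses.

First, let $X$ be a normal projective cone over an abelian variety, and let $D$ be the section at infinity. Away from the vertex, $T_X(-\log D)$ is the pull-back of an extension of trivial bundles on the abelian variety, so it is flat. The vertex is not klt, and so no finite cover of $X$ is smooth.

Second, let $\bar S$ be the Baily--Borel compactification of a non-compact quotient of the ball of dimension $n-1\ge2$ by a neat arithmetic lattice. It is log canonical, and $K_{\bar S}$ is ample and Cartier. Let $X=\bP_{\bar S}(\sO\oplus\sO(K_{\bar S}))$, and let $D$ be the sum of the two sections. By Example \ref{ex:cone}, Theorem \ref{thm:main} applies, and $T_X(-\log D)$ is unstable. The points of $D$ over the cusps are log canonical centers. So $K_Y+B_Y$ is numerically trivial on some stratum of $B_Y$. This never happens in case (3). Hence this pair satisfies (3$'$) but not (3).
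\end{exmp}

\begin{rem}
Theorem \ref{thm:main} also applies to log canonical pairs with standard coefficients whose orbifold logarithmic tangent bundle is projectively flat in codimension one. Indeed, the loop around a component with coefficient $1-\frac1m$ acts as a reflection of order $m$, which has order $m$ in $\mathrm{PGL}(n,\bC)$. The cover given by a neat subgroup of the monodromy group therefore ramifies to order exactly $m$ along that component. It turns the pair into a reduced one.
\end{rem}

\end{document}
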